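\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\en}[1]{\|#1\|_{\mathcal{E}}}

\begin{document}

\title{Why Softer Springs Cannot Save Eppley and Hannah's Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mattingly found that Eppley and Hannah's gravitational wave detector lies within its Schwarzschild radius. It is shown here that, in mean-field semiclassical gravity, this is no accident of their design. Any array of small antennas in stable equilibrium, whatever its materials and temperature, needs a compactness of at least order $1/N^2$ to register an outgoing pulse with the energy of $N$ gravitons, up to explicit geometrical factors. The exponent is optimal, and the mass of the probed particle does not enter. The experiment requires $N\ll1$, so no weakly gravitating array of this kind can perform it. A second bound covers detectors in arbitrary quantum states: a short incident pulse with $N<1$ cannot locate a particle far lighter than the Planck mass to within a wavelength. That threshold is also optimal, up to constants and logarithms.
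\end{abstract}

\maketitle

\section*{Introduction}

Thought experiments still carry much of the case for quantizing gravity, and Eppley and Hannah's~\cite{eh} is among the best known. A classical wave can be both very short and very weak. It therefore seems able to locate a particle while disturbing it less than the uncertainty principle demands. The logic of this argument has been criticized~\cite{akr,kent}. My concern is with the prior question of whether the measurement can be made.

Mattingly~\cite{jm} observed that the proposed detector, an array of very soft oscillators, would be a black hole. He argued that enlarging it would not help, doubted that focusing the wave would, and suggested that semiclassical gravity might always hide its inconsistencies from observation. He did not claim to have excluded other designs. Adelman~\cite{adelman} later proposed one, which uses a single small detector and accepts a minute probability of success in each run.

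The most general version of the objection that I know is Gro{\ss}ardt's~\cite{ag}. He keeps the harmonic oscillators, frees their parameters, and assumes that their temperature cannot fall below a Hawking--Unruh value. An order-of-magnitude estimate then requires the particle to be at least as heavy as the Planck mass, $m_P\approx2\times10^{-5}$\,g. That leaves open every heavier particle, including Eppley and Hannah's own, which weighs $10$\,g.

Work on graviton detection does not close the gap. Dyson's collapse argument~\cite{dyson} concerns interferometers, and schemes for absorbing single gravitons~\cite{tobar} use waves that contain a great many. Sum rules limit the energy that a body can take from a wave, whatever it is made of~\cite{mohsenvanda}. But a soft enough spring can be excited by as little energy as one pleases. Sensitivity depends on the detector's quantum fluctuations~\cite{pangchen}, and it is these that need bounding.

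I will show that semiclassical gravity bounds them. When the field is sourced by the mean density, a wave function attracts itself. An antenna whose fluctuations are too large is therefore unstable. This turns Mattingly's observation into a theorem about all arrays of small antennas in stable equilibrium, with no assumption about springs, temperature, or the particle's mass. I then drop equilibrium altogether and determine how much of the conclusion survives.

\section*{The Thought Experiment Reconsidered}

Like the earlier discussions, mine treats gravity as weak. When a bound demands a detector inside its Schwarzschild radius, its strict meaning is that no detector in the weak-field regime will serve. I set $c=1$, so that $m_P=\sqrt{\hbar/G}$.

\subsection{What Their Argument Needs}

A free transverse-traceless wave is a superposition of plane waves,
\begin{equation}\label{wave}
h(\xx,t)=-\frac1{2\pi}\int\dot a(\nn,t-\nn\cdot\xx)\,d\nn ,
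\end{equation}
where the tensor $a(\nn,u)$ is traceless and transverse to the unit vector $\nn$. Far from the origin its outgoing part is $a(\nn,t-r)/r$. With $|a|^2=a_{bc}a_{bc}$, its energy $E$~\cite{mtw} and root-mean-square frequency $\Omega$ are given by
\[
E=\frac1{32\pi G}\iint|\dot a|^2\,du\,d\nn,\qquad
E\Omega^2=\frac1{32\pi G}\iint|\ddot a|^2\,du\,d\nn .
\]
Put $N=E/\hbar\Omega$. The wave is classical, so $N$ can be any positive number. The \emph{directivity} $D\ge1$ is the least number such that neither $\int|\dot a|^2du$ nor $\int|\ddot a|^2du$ anywhere exceeds $D$ times its average over directions. For the wide-angle wave scattered by a small particle, $D$ is of order one.

The argument takes $\Delta x\sim1/\Omega$ and $\Delta p\sim E$, whose product is $N\hbar$. So at least the scattered wave must have $N\ll1$, and it must nevertheless be noticed.

To say what noticing means, let $P$ and $P'$ be the distributions of the detector's record in two situations, and put
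\[
S=1-\sum_{\rm records}\sqrt{PP'} .
\]
I use two standard facts~\cite{fvdg}. First, $\frac12\sum|P-P'|\le\sqrt{1-(1-S)^2}$. Telling the situations apart with an average error of at most $10\%$ therefore requires
\begin{equation}\label{success}
S\ge0.4 .
\end{equation}
Second, any measurement on quantum states $\sigma,\sigma'$ has $1-S\ge\Tr|\sqrt\sigma\sqrt{\sigma'}|\ge\Tr\sqrt\sigma\sqrt{\sigma'}$. Note also that a detector with no false alarms fires with probability at most $2S$.

Finally, let the detector lie in the region $R_1\le r\le R_2$, with the particle near the origin, and let $\mathcal M(r)$ be the detector's mass within radius $r$. Define
\[
C=\max_r\frac{2G\mathcal M(r)}r,\qquad L=\ln\frac{R_2}{R_1},\qquad\Phi=G\int\frac{d\mathcal M}r .
\]
If the \emph{compactness} $C$ exceeds one, some sphere is inside its Schwarzschild radius. Integration by parts bounds the depth $\Phi$ of the potential at the origin:
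\begin{equation}\label{PhiC}
\Phi\le\tfrac12C(1+L).
\end{equation}

\subsection{The Device}

I keep the plan of Eppley and Hannah's detector and discard its particulars.

\begin{enumerate}
\item The detector is an array of antennas occupying disjoint balls. An antenna has mass $M$ and radius $\ell\le1/\Omega$, and these may differ from one antenna to the next.

\item An antenna is any nonrelativistic system of particles confined to its ball, with Hamiltonian $H_0=\sum_k\mathbf p_k^2/2m_k+U$. The potential $U$ is an arbitrary function of the positions $\xi_k$, measured from the center, and of the spins. It includes the supports and the static field of the other antennas.

\item The wave acts through the tidal potential~\cite{mtw}
\[
V=-\tfrac14\ddot h_{ab}\sum_km_k\xi_k^a\xi_k^b ,
\]
with $h$ averaged over the ball. At each antenna $\dot h$ vanishes outside some interval of length $\tau$. The wave is prescribed, and I neglect the effect of one antenna's response on the field at another. The response is computed to lowest order in $h$.

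\item The antennas begin in a product state, each in stable equilibrium.

\item Each antenna is read at a time chosen for it, during or after the passage of the wave. The reading is any quantum measurement, including a joint measurement on all the antennas.
\end{enumerate}

The fourth item needs a theory of gravity. I use the Newtonian limit of $G_{\mu\nu}=8\pi G\langle T_{\mu\nu}\rangle$, the Schr\"odinger--Newton theory~\cite{diosi}. For a function $\psi$ on the ball write $\hat\psi=\sum_km_k\psi(\xi_k)$. A state $\sigma$ has a mean density $\varrho$, defined by $\Tr\,\sigma\hat\psi=\int\varrho\psi$. It evolves under
\[
H=H_0+\hat\phi,\qquad\nabla^2\phi=4\pi G\varrho,
\]
and this evolution conserves
\[
\mathcal E=\Tr\,\sigma H_0-\frac G2\iint\frac{\varrho(\xx)\varrho(\xx')}{|\xx-\xx'|}\,d^3x\,d^3x' .
\]

An \emph{equilibrium} is a state $\sigma=\sum_ip_i|i\rangle\langle i|$, where the $|i\rangle$ are eigenstates of its own $H$, with energies $\varepsilon_i$, and $p_i$ is a nonincreasing function of $\varepsilon_i$. Thermal states and nondegenerate ground states qualify. It is \emph{stable} if no small unitary deformation lowers $\mathcal E$. Such deformations preserve entropy, so every local minimum of the free energy is stable.

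Two gravitational frequencies will appear:
\[
\omega_G=\sqrt{GM/\ell^3},\qquad\omega_J=\sqrt{4\pi G\max\varrho}.
\]
I assume that $\omega_J\le\Omega$, which is a mild restriction. At nuclear density $\omega_J\approx2\times10^4\,\mathrm{s}^{-1}$, whereas a centimeter wave has $\Omega\approx2\times10^{11}\,\mathrm{s}^{-1}$.

\subsection{Materials}

Mattingly asked whether springs as weak as Eppley and Hannah's could exist. We can grant that they do. Self-gravity is known to stiffen the quantum fluctuations of an oscillator without changing its mean motion~\cite{yang}, and I need a form of this fact that holds for any material. The setting is Thouless's treatment of small oscillations about a mean-field state~\cite{thouless}.

Fix one antenna and put $\omega_{ij}=(\varepsilon_i-\varepsilon_j)/\hbar$. On anti-Hermitian matrices define the real inner products
\[
\langle K,K'\rangle_s=\sum_{p_i\ne p_j}|p_i-p_j|\,|\omega_{ij}|^s\,K_{ij}^*K'_{ij},\qquad s=-1,0,1 .
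\]
Entries with $p_i=p_j$ play no part and are dropped. Multiplication and division by $\omega$ act entry by entry. The Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
\|K\|_0^2\le\|K\|_1\|K\|_{-1}.
\end{equation}
(Relations of this sort between fluctuations and response are familiar in many-body physics~\cite{ps,hauke}.)

Deform the state to $e^K\sigma e^{-K}$. To first order $\delta\sigma_{ij}=(p_j-p_i)K_{ij}$. Since $p_j-p_i$ has the sign of $\omega_{ij}$, the change $\delta\varrho_K$ in the density satisfies
\begin{equation}\label{first}
\int\psi\,\delta\varrho_K=\langle\hat\psi/\omega,K\rangle_1 .
\end{equation}
Let $\phi_K$ be the potential of $\delta\varrho_K$, and define $BK=-\hat\phi_K/\hbar\omega$. By (\ref{first}) and Poisson's equation,
\begin{equation}\label{B}
\langle BK,K'\rangle_1=\frac1{4\pi G\hbar}\int_{\mathbb R^3}\nabla\phi_K\cdot\nabla\phi_{K'} .
\end{equation}
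Thus $B$ is symmetric and nonnegative.

The change in $\mathcal E$ is the change in $\Tr\,\sigma H$ at fixed $H$, plus the negative self-energy of the change in density. To second order in $K$ it equals
\[
\frac12\sum_{ij}(p_i-p_j)(\varepsilon_j-\varepsilon_i)|K_{ij}|^2-\frac1{8\pi G}\int|\nabla\phi_K|^2
=\frac\hbar2\langle K,(1-B)K\rangle_1 .
\]
Stability therefore implies
\begin{equation}\label{stable}
0\le B\le1 .
\end{equation}

\medskip
\noindent\textbf{Lemma.} \emph{In stable equilibrium, for any real $\psi$,}
\begin{equation}\label{rules}
\|i\hat\psi\|_1^2=\hbar\int\varrho\,|\nabla\psi|^2,\qquad
\|i\hat\psi\|_{-1}^2\le\frac\hbar{4\pi G}\int_{\mathbb R^3}|\nabla\psi|^2 .
\end{equation}
\emph{In the second relation $\psi$ may be given any continuous extension that decays at infinity.}

\medskip
\noindent\emph{Proof.} The first relation is the Thomas--Reiche--Kuhn sum rule. It follows on evaluating the mean of $[\hat\psi,[H,\hat\psi]]=\hbar^2\sum_km_k|\nabla\psi(\xi_k)|^2$ in the energy basis. For the second, (\ref{first})--(\ref{stable}) give, for every $K$,
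\[
\langle\hat\psi/\omega,K\rangle_1^2
=\Big(\frac1{4\pi G}\int\nabla\psi\cdot\nabla\phi_K\Big)^2
\le\frac\hbar{4\pi G}\,\|K\|_1^2\int|\nabla\psi|^2 .
\]
Take the supremum over $\|K\|_1=1$, and note that $\|\hat\psi/\omega\|_1=\|i\hat\psi\|_{-1}$. \hfill$\square$

\medskip
The second relation is Jeans's criterion in general form: matter that yields too readily to an applied potential will yield to its own.

Now let $q$ be a real, symmetric, traceless tensor, and take $\psi=\frac12q_{ab}x^ax^b$. Inside the ball $|\nabla\psi|^2\le\frac23|q|^2\ell^2$. Continue $\psi$ outside as $(\ell/r)^5\psi$. Both pieces are harmonic, and the mean of $\psi^2$ on the boundary is $|q|^2\ell^4/30$. Green's identity gives
\[
\int|\nabla\psi|^2=\frac{2+3}\ell\oint\psi^2=\frac{2\pi}3\,\ell^5|q|^2 .
\]
Put $\kappa(q)=i\hat\psi/2\hbar$, so that $-iV/\hbar=\kappa(\ddot h)$. The lemma becomes
\begin{equation}\label{kappa}
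\|\kappa(q)\|_1\le\gamma|q|,\qquad
\|\kappa(q)\|_{-1}\le\frac{\gamma|q|}{2\omega_G},\qquad
\gamma^2=\frac{M\ell^2}{6\hbar}.
\end{equation}

Only the antenna's mass and radius remain. For an ordinary oscillator the spring frequency would stand where $\omega_G$ stands here. Eppley and Hannah's springs have frequency $10^{-5}\,\mathrm{s}^{-1}$, but at their density of $10\,\mathrm{g/cm^3}$~\cite{jm} we have $\omega_G\approx2\times10^{-3}\,\mathrm{s}^{-1}$. Their springs are already softer than is of any use.

\subsection{Gravity Itself}

\subsubsection{No array in equilibrium will do}

Regard $\omega_G$ as a function of position that vanishes outside the antennas. Define
\[
\mathcal F(\xx)=\frac1{64\pi G}\int\Big(|\dot h|^2+\frac{|\ddot h|^2}{\Omega^2}\Big)dt,\qquad
J=\frac1E\int\omega_G\,\mathcal F\,d^3x .
\]
For an outgoing wave the integral of $\mathcal F$ over each sphere is $E$. Then $J$ is a weighted average of $\int\omega_G\,dr$ over the rays. It measures the time the wave spends in the detector, in units of the material's free-fall time.

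\medskip
\noindent\textbf{Theorem 1.} \emph{For any device of the kind described, the records with and without the wave satisfy, to lowest order in $h$,}
\begin{equation}\label{main}
S\le2(\Omega\ell)^2\,(1+4\omega_G\tau)\,NJ,
\end{equation}
\emph{where $\ell$ and $\omega_G$ in the prefactor take their largest values. In particular, if the wave is outgoing and $\omega_G\tau\le\frac14$, then detection in the sense of (\ref{success}) requires}
\begin{equation}\label{collapse}
C\ \ge\ \frac{0.06}{N^2D^2\,L(1+L)} .
\end{equation}

\medskip
\noindent\emph{Proof.} Consider one antenna. Its linearized equation of motion, including the change in its own field, is $i\hbar\,\delta\dot\sigma=[H,\delta\sigma]+[V+\hat\phi_K,\sigma]$. In terms of $K$ this reads
\[
\dot K=AK+\kappa(\ddot h),\qquad A=-i\omega(1-B).
\]
Let $Z$ vanish before the wave arrives and solve $\dot Z=AZ+\kappa(\dot h)$. Then $K=\dot Z$, and so
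\[
K=\kappa(\dot h)+Y,\qquad Y=AZ .
\]
The first term is the impulse that free particles would have received. We must bound the remainder $Y$.

By (\ref{stable}), $\en K^2=\langle K,(1-B)K\rangle_1$ defines a seminorm, and
\[
\|(1-B)K\|_1\le\en K\le\|K\|_1 .
\]
The unforced motion conserves this seminorm, because multiplication by $-i\omega$ is antisymmetric. Hence it grows no faster than the seminorm of the forcing term. Put $u=\int|\dot h|\,dt$ and $v=\int|\ddot h|\,dt$. By (\ref{kappa}), at every time $t$,
\[
\en Z\le\gamma u,\qquad
\en Y\le\en K+\gamma|\dot h(t)|
\le\gamma\int_{-\infty}^t|\ddot h|+\gamma\int_t^\infty|\ddot h|=\gamma v .
\]
It follows at once that
\[
\|Y\|_{-1}=\|(1-B)Z\|_1\le\gamma u .
\]

To bound $\|Y\|_1$ we also need the self-energy of $Y$. Since $i\omega BY=-i\hat\phi_Y/\hbar$,
\[
\langle BY,Y\rangle_1=\langle-i\hat\phi_Y/\hbar,(1-B)Z\rangle_1\le\gamma u\,\|i\hat\phi_Y/\hbar\|_1 .
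\]
The first relation in (\ref{rules}), with (\ref{B}), gives $\|i\hat\phi_Y/\hbar\|_1^2\le\omega_J^2\langle BY,Y\rangle_1$. Hence $\langle BY,Y\rangle_1\le\omega_J^2\gamma^2u^2$. Adding $\en Y^2$ bounds $\|Y\|_1^2$, and (\ref{interp}) yields
\begin{equation}\label{Y}
\|Y\|_0^2\le\gamma^2u\sqrt{v^2+\omega_J^2u^2}.
\end{equation}

Let $I=\int(|\dot h|^2+|\ddot h|^2/\Omega^2)\,dt$. The wave lasts a time $\tau$ and $\omega_J\le\Omega$, so $u^2\le\tau I$ and $v^2+\omega_J^2u^2\le\tau\Omega^2I$. Thus $\|Y\|_0^2\le\gamma^2\tau\Omega I$. Integrating $d|\dot h|^2/dt$ from both ends of the pulse gives $|\dot h(t)|^2\le\int|\dot h||\ddot h|\le\Omega I/2$. By (\ref{interp}) and (\ref{kappa}), then, $\|\kappa(\dot h)\|_0^2\le\gamma^2\Omega I/4\omega_G$.

Let $\sigma'$ be the perturbed state. To lowest order,
\begin{align}
1-\Tr\sqrt\sigma\sqrt{\sigma'}
&=\tfrac12\sum_{ij}(\sqrt{p_i}-\sqrt{p_j})^2|K_{ij}|^2\le\tfrac12\|K\|_0^2\nonumber\\
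&\le\|\kappa(\dot h)\|_0^2+\|Y\|_0^2
\le\frac{M\ell^2\Omega I}{24\hbar\,\omega_G}\,(1+4\omega_G\tau).\label{one}
\end{align}
This holds whenever the antenna is read. The quantity $\Tr\sqrt\sigma\sqrt{\sigma'}$ is multiplicative on product states, so $S$ is at most the sum of (\ref{one}) over the antennas. Now $M/\omega_G=\ell^3\omega_G/G$. Also, by convexity, $(4\pi\ell^3/3)I\le64\pi G\int_{\rm ball}\mathcal F$. Substituting and summing gives (\ref{main}).

For an outgoing wave $\mathcal F\le DE/4\pi r^2$. In computing $C$ and $\Phi$, count each antenna's mass as spread evenly over its ball, with density $3\omega_G^2/4\pi G$. Then
\[
J\le\frac D{4\pi}\Big(\int\frac{\omega_G^2}r\,d^3x\Big)^{1/2}
\Big(\int_{R_1\le r\le R_2}\frac{d^3x}{r^3}\Big)^{1/2}
=D\sqrt{\frac{\Phi L}3}\le D\sqrt{\frac{CL(1+L)}6},
\]
where the last step is (\ref{PhiC}). When $\Omega\ell\le1$ and $\omega_G\tau\le\frac14$, (\ref{success}) and (\ref{main}) require $J\ge1/(10N)$. This gives (\ref{collapse}). \hfill$\square$

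\medskip
For a shell with $R_2=2R_1$, the right side of (\ref{collapse}) exceeds one as soon as $ND\le0.2$. Each further factor of ten in the intended violation of the uncertainty principle costs a factor of a hundred in compactness. The condition on $\tau$ is generous: at $10\,\mathrm{g/cm^3}$ it admits a centimeter wave lasting more than $10^{12}$ periods.

The response is linear in $h$. So the theorem also limits the discrimination of the waves scattered from two different positions, if we take $h$ to be their difference.

\subsubsection{Possible modifications}

\noindent$1$. What if the antennas are read repeatedly? Eppley and Hannah need the time of a transition, and one could get it by asking each antenna, at intervals $\Delta$, whether it is still in its ground state. Every affirmative answer restores $\sigma$.

Suppose $\omega_J\Delta\le1$. On the interval beginning at $t_k$, repeat the proof with $\dot h(t)-\dot h(t_k)$ in place of $\dot h$. Let $v_k$ be the integral of $|\ddot h|$ over that interval. Then $\en Z\le\gamma\Delta v_k$ and $\en Y\le2\gamma v_k$, so $\|Y\|_0^2\le3\gamma^2\Delta v_k^2$. The probability of a transition is
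\[
\tfrac12\|K\|_0^2\le\gamma^2v_k^2\Big(\frac1{2\omega_G}+3\Delta\Big).
\]
Since $\sum_kv_k^2\le\Delta\Omega^2I$, the probability that any antenna ever fires is at most
\[
4\,\Omega\Delta\,(\Omega\ell)^2(1+6\omega_G\Delta)\,NJ .
\]
For timing to within a period, only the constant has changed.

\medskip
\noindent$2$. What about lenses? Let us grant a perfect one, which delivers an arbitrary free wave (\ref{wave}) of energy $E$ to an array lying within a ball of radius $R$. I claim that
\begin{equation}\label{lens}
J\le\sqrt{2\pi e}\;R\,\max\omega_G .
\end{equation}

This is a local energy estimate of a standard type~\cite{ah}. Center the ball at the origin. The weight $w=\exp[(1-r^2/R^2)/2]$ is at least one on the ball, and its Fourier transform $\tilde w$ is positive. At frequency $\omega$,
\[
\int w\,|\tilde h|^2d^3x=\frac{\omega^2}{4\pi^2}\iint\tilde w\big(\omega(\nn-\nn')\big)\,\tilde a^*(\nn)\cdot\tilde a(\nn')\,d\nn\,d\nn' .
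\]
In terms of the chord $s=|\nn-\nn'|$ the area element is $2\pi s\,ds$. So the integral of the positive kernel over $\nn'$ is at most
\[
\frac1{4\pi^2}\int_{\mathbb R^2}\tilde w(k_1,k_2,0)\,d^2k=\int w(0,0,z)\,dz=\sqrt{2\pi e}\,R .
\]
By Schur's test, $\int w|\tilde h|^2d^3x\le\sqrt{2\pi e}\,R\int|\tilde a|^2d\nn$. Multiplying by $\omega^2+\omega^4/\Omega^2$ and integrating over frequency gives (\ref{lens}).

With $\omega_G\tau\le\frac14$, detection therefore requires $R\max\omega_G\ge0.024/N$, whatever the lens. If antennas of one density fill a fraction $\eta$ of the ball, the ratio of the array's Schwarzschild radius to $R$ is
\[
2\eta\,\omega_G^2R^2\ge10^{-3}\,\eta/N^2 .
\]
Only an array that is almost entirely empty can escape this bound as $N\to0$.

\medskip
\noindent$3$. Could the dependence on $N$ be strengthened? It could not. Fill a fixed fraction of the shell $R/2\le r\le R$ with dumbbells of fixed shape, with reduced mass $\mu$, length $b$, and isotropically distributed axes $\mathbf e$. Choose their spring frequency $\omega_0$ to be a large fixed multiple of $\omega_G$, so that gravity is a small correction to the springs and the ground state is stable. Send in a short pulse of fixed shape, with $\omega_0\tau\ll1$.

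Measure each relative momentum at the moment when $\dot h_{ee}=\dot h_{ab}e^ae^b$ is largest in magnitude. The outcome is Gaussian, with variance $\mu\hbar\omega_0/2$ and mean $\mu b\dot h_{ee}/2$. Hence
\begin{equation}\label{dumbbell}
S=1-\exp\Big(-\sum\frac{\mu b^2\dot h_{ee}^2}{16\hbar\omega_0}\Big).
\end{equation}
The sum in the exponent is a fixed fraction of the sum of the right sides of (\ref{one}). For this shell $J$ is a fixed multiple of $\sqrt C$. So at fixed $\Omega\ell$ the array succeeds once $N\sqrt C$ exceeds a constant, and the law $C\sim N^{-2}$ is attained.

Equation (\ref{dumbbell}) also shows why a count of masses could not have settled the general question. If self-gravity is ignored, one can let $\omega_0\to0$ and obtain any sensitivity from an array of any mass.

\subsection{Preparation}

An experimenter need not leave the detector in equilibrium. She may squeeze it, entangle it, or monitor it with light. What can be said then?

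Let the detector be any quantum system, evolving by ordinary quantum mechanics from any initial state. Its controls and memory count as parts of it, so that adaptive measurements are included. It couples to the wave through $-\frac12\int h_{ab}T^{ab}d^3x$.

I make two assumptions about its matter. First, on the linear space of states available to it,
\begin{equation}\label{dec}
|\langle T^{ab}\rangle e_ae_b|\le\langle T^{00}\rangle\qquad\text{for every unit vector }\mathbf e .
\end{equation}
This is a consequence of the dominant energy condition. It is an assumption about bulk matter, since quantum fields can violate it pointwise. Second, the detector stays in place: throughout the experiment $\langle T^{00}\rangle\le\rho(\xx)$, and $C$ and $\Phi$ are computed from $\rho$.

The particle is a structureless mass $m$, placed at $\XX$ or at $\XX'$, with $|\XX-\XX'|=d$. The detector is in the radiation zone and there are no lenses. Only the scattered radiation counts as a signal, since locating the particle by its static field would be a different experiment. In this subsection $E$, $\Omega$, $N$ and $D$ describe the \emph{incident} wave, each of whose plane-wave components lasts at most a time $\tau$.

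\medskip
\noindent\textbf{Theorem 2.} \emph{With the scattering taken to first order in $Gm$, every such detector has}
\begin{equation}\label{planck}
S\le8\Lambda\,\Phi\,\frac m{m_P}\,\Omega d\,\sqrt{N\Omega\tau},\qquad\Lambda=1+\sqrt{1+\ln D}.
\end{equation}

\medskip
\noindent\emph{Proof.} At this order the amplitudes for scattering through an angle $\theta$ are independent of frequency. They are $Gm\cos^4(\theta/2)/\sin^2(\theta/2)$ with helicity preserved, and $Gm\sin^2(\theta/2)$ with helicity reversed~\cite{dolan}. The matrix $f(\nn,\nn')$ that acts on polarizations therefore has norm at most
\[
\frac{Gm}{\sin^2(\theta/2)}=\frac{4Gm}{s^2},\qquad s=|\nn-\nn'| .
\]
The waves scattered from the two positions differ by $\delta h=\delta a(\nn,t-r)/r$, where
\[
\delta a(\nn,u)=-\frac1{2\pi}\int f(\nn,\nn')\Big[\dot a\big(\nn',u+(\nn-\nn')\cdot\XX\big)-\dot a\big(\nn',u+(\nn-\nn')\cdot\XX'\big)\Big]d\nn' .
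\]
The two delays differ by at most $sd$, which removes the forward divergence. With $\beta(\nn')^2=\int|\ddot a|^2du$, we obtain
\[
\int|\delta a(\nn,u)|\,du\le\frac{2Gmd\sqrt\tau}\pi\int\frac{\beta(\nn')}s\,d\nn' .
\]

Put $s_0=2/\sqrt D$ and split $1/s$ into $(1/s-1/s_0)_+$ and $\min(1/s,1/s_0)$. The first part has integral $\pi s_0$ over the sphere, while $\beta\le\sqrt{D/4\pi}\,\|\beta\|_{L^2}$. The second has squared $L^2$ norm $\pi(1+\ln D)$. Thus $\int\beta\,d\nn'/s\le\sqrt\pi\,\Lambda\|\beta\|_{L^2}$. As $\|\beta\|_{L^2}^2=32\pi GE\Omega^2$, in every direction
\begin{equation}\label{da}
\int|\delta a(\nn,u)|\,du\le8\sqrt2\,\Lambda\,Gm\,\Omega d\,\sqrt{GE\tau}.
\end{equation}

The remaining step is a speed limit in the manner of Margolus and Levitin~\cite{ml}. The two Hamiltonians differ by $\delta V=-\frac12\int\delta h_{ab}T^{ab}d^3x$. The eigenvalues of $\delta h$ are $0$ and $\pm|\delta h|/\sqrt2$, so (\ref{dec}) gives
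\[
\pm\delta V\le W=\frac1{\sqrt2}\int|\delta h|\,T^{00}d^3x .
\]
Purify the initial state, and let $\Psi$ and $\Psi'$ be its two evolutions. Write $\delta V$ as the difference of the nonnegative forms $(W\pm\delta V)/2$, and apply the Cauchy--Schwarz inequality to each. This gives
\[
\hbar\,\Big|\frac d{dt}\langle\Psi|\Psi'\rangle\Big|=|\langle\Psi|\delta V|\Psi'\rangle|
\le\sqrt{\langle W\rangle_\Psi\langle W\rangle_{\Psi'}}
\le\frac1{\sqrt2}\int\frac{\rho\,|\delta a|}r\,d^3x .
\]
Integrate over time, using (\ref{da}) and $\int\rho\,d^3x/r=\Phi/G$. Since $S\le1-|\langle\Psi|\Psi'\rangle|$, the result is (\ref{planck}). \hfill$\square$

\medskip
Suppose that the pulse length and the separation are at most about three wavelengths, so that $\Omega\tau,\Omega d\le20$, and that the pulse is weak enough to have $Ed\le\hbar$. Allow both $D$ and $R_2/R_1$ to be as large as $10^{61}$, the ratio of the Hubble length to the Planck length. Then $\Lambda<13$ and $\Phi<71C$, and success requires
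\[
C\ge2.7\times10^{-6}\,m_P/m .
\]
This exceeds one for every particle lighter than $5\times10^{-11}$\,g. For a molecule with the mass of $10^5$ neutrons, which Mattingly considers because it might be diffracted, it exceeds $10^8$.

The Planck mass also appears in which-path arguments that use the Newtonian field~\cite{bo,belenchia}, and in Gro{\ss}ardt's estimate. His setting is different from that of Theorem 2, since his oscillators are in equilibrium and his incident wave may be strong. Theorem 1 covers that setting without any bound on the temperature. By the bound on $f$ above, even a linearly polarized plane wave with $|\dot h|$ as large as $\Omega$ scatters at most $\frac14(m/m_P)^2\Omega\tau$ gravitons' worth of energy into the backward hemisphere.

\subsubsection*{Above the Planck mass}

Theorem 2 cannot be extended to much heavier particles. To see this, take a thin shell of harmonic dumbbells tuned to the frequency $\Omega$, with total mass $\mathcal M$ and radius $R$. Keep $\Omega b$ small and fixed. Use a narrow incident pulse of fixed shape, and put the two positions on its axis a quarter wavelength apart, so that the backscattered waves are out of phase.

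The two runs differ by a coherent displacement $z$ of the oscillators, with
\[
|z|^2=\sum\frac{\mu b^2\Omega^3}{8\hbar}\,|\delta\tilde h_{ee}(\Omega)|^2=k_0\,\frac{\mathcal MG^3m^2E}{\hbar R^2}.
\]
Here $k_0>0$ depends only on the fixed shapes, because $\delta\tilde h(\Omega)$ scales as $Gm\sqrt{GE/\Omega}\,/R$.

Prepare the superposition $|y\rangle+|{-y}\rangle$ of coherent states, a known probe of weak forces~\cite{munro}, with $y$ a positive multiple of $iz$. Up to a phase, the overlap of the two final states is
\[
e^{-|z|^2/2}\;\frac{\cos(2|y||z|)+e^{-2|y|^2}}{1+e^{-2|y|^2}} .
\]
It is positive at $y=0$ and negative at $|y||z|=\pi/2$, so it vanishes in between.

We may put a small fixed fraction $\nu$ of the rest energy into vibration while keeping the amplitudes small and respecting (\ref{dec}). That allows $|y|^2$ up to $\nu\mathcal M/\hbar\Omega$, and hence $|y||z|$ up to
\[
\sqrt{k_0\nu}\;\Phi\,\frac m{m_P}\,\sqrt N .
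\]
The two positions are perfectly distinguishable once $\Phi\sqrt N\,m/m_P$ exceeds a constant. For a heavy enough particle this happens with both $\Phi$ and $N$ small. I do not claim that such a state could be prepared. The example shows that the threshold in Theorem 2 is the right one, and that the equilibrium assumption in Theorem 1 cannot simply be removed.

\subsection{Outlook}

Mattingly's objection holds far beyond the design against which he raised it. In mean-field semiclassical gravity, an array of small antennas in stable equilibrium must have a compactness of order $1/N^2$ to register an outgoing pulse. No choice of material, no refrigerator, and no increase in the particle's mass changes this. If the incident pulse is itself short and weak, and the particle is far below the Planck mass, no preparation of the detector helps either.

These results do not establish his protection hypothesis in full. Theorem 1 relies on gravity being sourced by the mean density, and so does not address stochastic theories~\cite{oppenheim}. Its conclusion about collapse does not extend to wave trains much longer than the free-fall time, or to very sparse arrays fed by lenses. Both theorems concern a single run, so they limit the rate of rare successes without forbidding them.

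They do tell a defender of the experiment where to look. For a single unfocused pulse, the last example suggests a particle well above the Planck mass and a detector held far from equilibrium, in a macroscopic superposition. One would then have to show that a theory with classical gravity allows such a detector to exist.

\end{document}
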